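\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\sm}{\operatorname{sm}}
\newcommand{\ora}{\overrightarrow}
\newcommand{\eps}{\varepsilon}

\title{Strong complete minors in tournaments: an additive bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Axenovich, Gir\~ao, Snyder and Weber proved that dichromatic number $2r$ forces a strong $\ora{K}_r$ minor in a tournament, and asked whether $(1+o(1))r$ is enough. We show that $r+C$ is enough, where $C$ is an absolute constant. This is best possible up to the value of $C$, and it implies that the exact threshold is $r+c_0$ for some fixed integer $c_0\ge 1$ and all large $r$. We also show that, for some $c>0$, dichromatic number $r$ already suffices in tournaments with at most $2^{cr}$ vertices.
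\end{abstract}

\maketitle

\section{Introduction}

How large a complete minor is forced by a given chromatic number? Hadwiger conjectured in 1943 that chromatic number $r$ forces a $K_r$ minor. For decades the best general bound was $O(r\sqrt{\log r})$, which follows from the work of Kostochka~\cite{K} and Thomason~\cite{T} on average degree. In 2026 Norin and Steiner proved that $O(r)$ suffices (see Postle and Wood~\cite{PW} for an account and for explicit constants), while a counterexample to the conjecture itself was announced by OpenAI~\cite{OAI}.

This paper concerns the directed form of the question. The \emph{dichromatic number} $\chi(D)$ of a digraph $D$ is the least number of acyclic sets that partition $V(D)$. We say that $D$ contains a \emph{strong $\ora{K}_r$ minor} if it has $r$ disjoint non-empty vertex sets, called \emph{branch sets}, each inducing a strongly-connected subdigraph, with an edge from each of them to each of the others. The largest such $r$ is denoted by $\sm(D)$.

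The relation between these two parameters was first studied by Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW}. For general digraphs, their exponential bound was improved by M\'esz\'aros and Steiner~\cite{MS}, who showed that the directed problem is within a factor of $2$ of the undirected one. Steiner~\cite{S} then constructed digraphs with dichromatic number at least $\lceil 3(r-1)/2\rceil$ and no strong $\ora{K}_r$ minor.

For tournaments, let $f(r)$ be the least positive integer $k$ such that $\chi(T)\ge k$ implies $\sm(T)\ge r$. It is proved in~\cite{AGSW} that
\[
r+1\le f(r)\le 2r\qquad (r\ge 2).
\]
The authors of~\cite{AGSW} asked whether $f(r)=(1+o(1))r$, and suggested that $f(r)$ might even equal $r+1$. To our knowledge the factor $2$ has not been improved since. The arguments in~\cite{AGSW,MS,S} all split the vertex set into strongly-connected $2$-colourable pieces, and so spend two colours on each piece.

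\subsection{Our results}

We answer the question from~\cite{AGSW} affirmatively, with a bounded error term.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every tournament $T$ satisfies
\[
\chi(T)\le \sm(T)+C.
\]
In particular, a tournament with dichromatic number at least $r+C$ contains a strong $\ora{K}_r$ minor.
\end{theorem}

Steiner's construction shows that no such statement holds for general digraphs. Together with a monotonicity argument, Theorem~\ref{thm:main} determines the form of $f$.

\begin{corollary}\label{cor:exact}
There is an integer $c_0\ge1$ such that $f(r)\le r+c_0$ for every $r\ge 2$, with equality for all sufficiently large $r$.
\end{corollary}

We do not determine $c_0$, so the equality $f(r)=r+1$ remains open. The constant given by our proof is enormous, and we improve on $2r$ only for large $r$. However, our second theorem removes the additive constant altogether unless the tournament is exponentially large.

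\begin{theorem}\label{thm:order}
For every $\eps>0$ there is $K>0$ such that every tournament $T$ on $n\ge2$ vertices satisfies
\[
\chi(T)\le \eps\sm(T)+K\log n .
\]
Consequently, there is $c>0$ such that every tournament $T$ with $\chi(T)\ge r$ and at most $2^{cr}$ vertices has $\sm(T)\ge r$.
\end{theorem}

The second assertion is tight apart from the value of $c$, as it fails for a tournament on $2^r-1$ vertices (see Section~\ref{sec:const}).

To prove Theorem~\ref{thm:main}, we cut $T$ along a maximal chain of separations in which every separating vertex has a private out-neighbour on the left and a private in-neighbour on the right. This represents the vertices by intervals. Each interval that passes over a piece of the decomposition costs one colour there, but it also provides one branch set, a directed triangle. If $m$ intervals pass over a piece, then $s=\sm(T)-m$ colours remain. We show that the piece itself needs only $o(s)$ of them, and that the intervals with an endpoint at the piece can be made to use at most $s/2+O(1)$.

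Path decompositions of tournaments were developed by Fradkin and Seymour~\cite{FS}, and were applied to strong minors by Kim and Seymour~\cite{KS}. Our chain of separations is in the spirit of the linked decompositions of~\cite{KS}. Further borrowed ideas are credited where they are used.

\subsection{Organization}
Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and collect some standard facts. Section~\ref{sec:const} recalls the lower bound construction and derives Corollary~\ref{cor:exact} from Theorem~\ref{thm:main}. In Section~\ref{sec:models} we find interval models of small width and give two ways of colouring with them. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} discusses what is left open.

\section{Notation and terminology}\label{sec:notation}

Tournaments are finite and logarithms have base $2$. We write $N^+(v)$, $N^-(v)$ and $d^+(v)$ for the out-neighbourhood, in-neighbourhood and out-degree of a vertex $v$, and put $N^+(S)=\bigcup_{v\in S}N^+(v)$. For $X\subseteq V(T)$, we abbreviate $\chi(T[X])$ and $\sm(T[X])$ to $\chi(X)$ and $\sm(X)$; both are $0$ when $X$ is empty. Acyclic sets in a tournament are also called \emph{transitive}.

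For disjoint sets $X,Y$, the notation $X\to Y$ means that all edges between them are directed from $X$ to $Y$. We call $X$ and $Y$ \emph{mixed} if there are edges between them in both directions. Note that if two strongly-connected sets are mixed, then their union is strongly-connected.

An \emph{interval} is a finite non-empty set of consecutive integers, and we write $I<J$ if $\max I<\min J$. An \emph{interval model} of a tournament $T$ assigns an interval $I(v)$ to each vertex $v$ so that
\[
I(u)<I(v)\quad\text{implies}\quad u\to v .
\]
Its \emph{width} is the largest number of vertices whose intervals share a point. This is a path decomposition in the sense of~\cite{FS}, described vertex by vertex. A model of $T$ restricts to a model of each subtournament.

A \emph{bundling} of an interval model is a partition of $V(T)$ into transitive sets $Z$, called \emph{bundles}, together with an interval $J(Z)$ for each bundle such that $I(v)\subseteq J(Z)$ for all $v\in Z$. The \emph{load} of the bundling at an integer $t$ is the number of bundles $Z$ with $t\in J(Z)$.

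\section{Preliminaries}\label{sec:prelim}

All of our colourings come from bundlings, through the following observation.

\begin{lemma}\label{lem:bundle}
If an interval model of $T$ has a bundling with load at most $k$ at every integer, then $\chi(T)\le k$.
\end{lemma}

\begin{proof}
Colour the bundles greedily, in order of $\min J(Z)$, so that bundles with intersecting intervals get different colours. At most $k$ colours are used. The bundles of one colour have disjoint intervals, so every edge between two of them points from left to right. Their union is therefore transitive.
\end{proof}

Let $g(b)$ be the largest dichromatic number of a tournament with at most $b$ vertices.

\begin{lemma}\label{lem:g}
For every integer $b\ge2$ we have $g(b)\le 4b/\log b$.
\end{lemma}

\begin{proof}
A tournament on $n\ge 1$ vertices has a transitive set of size at least $\log n$, as observed by Stearns~\cite{St}. Remove transitive sets of size at least $\frac12\log b$ until fewer than $\sqrt b$ vertices remain, and give each remaining vertex its own colour. This uses at most $2b/\log b+\sqrt b\le 4b/\log b$ colours.
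\end{proof}

\begin{lemma}\label{lem:median}
Given $n\ge 1$ intervals, there is an integer $p$ such that at most $n/2$ of them lie entirely to the left of $p$, and at most $n/2$ lie entirely to the right of $p$.
\end{lemma}

\begin{proof}
Let $p$ be the $\lceil n/2\rceil$th smallest left endpoint, counted with multiplicity.
\end{proof}

We shall use Hall's theorem, and K\"onig's theorem that a bipartite multigraph of maximum degree at most $b$ has a proper edge-colouring with $b$ colours. The only other result we need is the following.

\begin{theorem}[Kostochka~\cite{K}, Thomason~\cite{T}]\label{thm:KT}
There is a constant $c_1>0$ such that, for every integer $s\ge1$, every graph of average degree at least $c_1s\sqrt{\log(s+1)}$ has a $K_{s+1}$ minor.
\end{theorem}

\section{Constructions}\label{sec:const}

The lower bound in~\cite{AGSW} comes from iterating the operation below, which also appears in~\cite{B}. We repeat the short analysis because we apply it to an arbitrary tournament.

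\begin{construction}
For a non-empty tournament $T$, let $\Delta(T)$ consist of two disjoint copies $T_1,T_2$ of $T$ and a vertex $v$, with $\{v\}\to V(T_1)\to V(T_2)\to \{v\}$.
\end{construction}

\begin{proposition}\label{prop:delta}
We have $\chi(\Delta(T))\ge\chi(T)+1$ and $\sm(\Delta(T))\le \sm(T)+1$.
\end{proposition}

\begin{proof}
In a colouring of $\Delta(T)$ with $\chi(T)$ colours, the colour of $v$ would occur in both copies, giving a monochromatic directed triangle. For the second inequality, a branch set avoiding $v$ lies inside one copy. Sets in different copies are not mixed, so all branch sets avoiding $v$ lie in the same copy.
\end{proof}

The directed triangle has $\chi=2$ and $\sm=1$. Starting from it, we obtain for each $r\ge2$ a tournament on $2^r-1$ vertices with $\chi\ge r$ and $\sm\le r-1$.

\begin{proof}[Proof of Corollary~\ref{cor:exact}, assuming Theorem~\ref{thm:main}]
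Let $r\ge2$. There is a non-empty tournament $T$ with $\chi(T)\ge f(r)-1$ and $\sm(T)\le r-1$. By Proposition~\ref{prop:delta}, the tournament $\Delta(T)$ shows that $f(r+1)\ge f(r)+1$. So the integers $f(r)-r$, for $r\ge 2$, form a non-decreasing sequence. Its first term is at least $1$, and it is bounded by Theorem~\ref{thm:main}. Hence it is eventually constant.
\end{proof}

\section{Interval models}\label{sec:models}

\subsection{Finding a model of small width}

Tournaments with no strong $\ora{K}_r$ minor are known to have bounded pathwidth~\cite{FS,KS}. We need a bound that is $o(r\log r)$. Following Pilipczuk~\cite{P}, we order the vertices by out-degree and look at matchings of backward edges. A large such matching is turned into a minor by applying Theorem~\ref{thm:KT} to an auxiliary graph of short cycles, as in the proof of the out-degree theorem of~\cite{AGSW}.

\begin{lemma}\label{lem:width}
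There is a constant $c_2$ such that, for every integer $s\ge1$, every tournament $T$ with $\sm(T)\le s$ has an interval model of width at most $c_2s\sqrt{\log(s+1)}$.
\end{lemma}

\begin{proof}
Put
\[
d=\lceil c_1s\sqrt{\log(s+1)}\rceil,\qquad q=2d+1,\qquad L=6q,\qquad k=96L+1.
\]
It suffices to find a model of width less than $2k$. For distinct vertices $x,y$, let $\pi(x,y)$ be the number of vertices $z$ with $x\to z\to y$.

\begin{claim}\label{cl:paths}
For each vertex $x$, fewer than $4L$ vertices $y\ne x$ satisfy both $d^+(y)\le d^+(x)$ and $\pi(x,y)<L$.
\end{claim}

\begin{proof}
Let $Y$ be the set of these vertices, and put $Y^+=Y\cap N^+(x)$ and $Y^-=Y\cap N^-(x)$. Each $y\in Y^+$ has at most $\pi(x,y)<L$ in-neighbours in $Y^+$, so $|Y^+|<2L$. For $y\in Y^-$ we have
\[
0\le d^+(x)-d^+(y)=\pi(x,y)-\pi(y,x)-1 .
\]
Thus $y$ has at most $\pi(y,x)<L$ out-neighbours in $Y^-$, and $|Y^-|<2L$ as well.
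\end{proof}

Identify $V(T)$ with $\{1,\dots,n\}$ so that $d^+(1)\ge\dots\ge d^+(n)$.

\begin{claim}\label{cl:matching}
For no integer $t$ are there $k$ vertex-disjoint edges $u_i\to v_i$ with $v_i\le t<u_i$ for all $i\in[k]$.
\end{claim}

\begin{proof}
Suppose that there are. Call a pair $\{i,j\}$ of distinct indices \emph{good} if $\pi(v_i,u_j)\ge L$ and $\pi(v_j,u_i)\ge L$. Since $d^+(u_j)\le d^+(v_i)$ for all $i,j$, Claim~\ref{cl:paths} shows that at most $4Lk$ pairs are not good. This is a proportion $8L/(k-1)=1/12$ of all pairs.

Choose a sequence $e_1,\dots,e_q$ of disjoint pairs of indices uniformly at random. If $e_a=\{i,j\}$, let $U_a=\{u_i,v_i,u_j,v_j\}$. Fix $a\ne a'$ and condition on $e_a\cup e_{a'}$. The three ways of splitting these four indices into two pairs are equally likely. At most one of them leaves $U_a$ and $U_{a'}$ not mixed: if, say, $U_a\to U_{a'}$, then $U_a$ is exactly the set of vertices of out-degree at least $4$ in $T[U_a\cup U_{a'}]$.

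Define a graph $G$ on the indices $a$ for which $e_a$ is good, joining $a$ to $a'$ when $U_a$ and $U_{a'}$ are mixed. Each pair from $[q]$ is an edge of $G$ with probability at least $1-\frac{2}{12}-\frac13=\frac12$. Fix an outcome in which $G$ has at least $\frac12\binom q2$ edges. Its average degree is then at least $(q-1)/2=d$, so $G$ has a $K_{s+1}$ minor by Theorem~\ref{thm:KT}.

For each good pair $e_a=\{i,j\}$ in turn, choose two vertices $z,z'$ that complete a directed cycle
\[
u_i\to v_i\to z\to u_j\to v_j\to z'\to u_i .
\]
At each choice we avoid $U_1\cup\dots\cup U_q$ and all vertices chosen earlier. This is possible, as fewer than $6q=L$ vertices must be avoided. We obtain disjoint directed cycles indexed by $V(G)$, and adjacent indices have mixed cycles. The unions of these cycles over the branch sets of the $K_{s+1}$ minor form a strong $\ora{K}_{s+1}$ minor in $T$, a contradiction.
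\end{proof}

Call an edge $u\to v$ \emph{backward} if $v<u$, and call $u-v$ its length. Go through the backward edges in order of non-increasing length, and accept an edge unless an edge with the same head or the same tail has already been accepted. Let $I(v)$ be the smallest interval that contains $v$ and the other ends of all accepted edges at $v$.

If $u\to v$ is backward, then some accepted edge of at least the same length has tail $u$ or head $v$. In the first case $v\in I(u)$, and in the second $u\in I(v)$. So $I(u)$ and $I(v)$ intersect. Now if $I(x)<I(y)$, then $x<y$ and the edge between them is not backward, whence $x\to y$. Thus we have an interval model.

Finally, fix an integer $t$. If $v<t$ and $t\in I(v)$, then there is an accepted edge $u\to v$ with $v\le t-1<u$. These edges have distinct heads and distinct tails, so they are vertex-disjoint. By Claim~\ref{cl:matching} there are at most $k-1$ such vertices $v$. In the same way, at most $k-1$ vertices $v>t$ have $t\in I(v)$. Hence the width is at most $2k-1$.
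\end{proof}

\subsection{Colouring when there are few vertices}

A tournament with a model of width $w$ is $w$-colourable. The next lemma does much better if the number of vertices is moderate. Its first step is the familiar construction of a centred interval tree.

\begin{lemma}\label{lem:few}
Let $T$ be a tournament on $n\ge1$ vertices with an interval model of width at most $w$. For every integer $b\ge2$,
\[
\chi(T)\le g(b)\left(\frac{2w}{b}+1+\log n\right).
\]
\end{lemma}

\begin{proof}
We first partition $V(T)$ into \emph{groups}, so that the intervals in each group have a common point, and each integer lies in intervals from at most $1+\log n$ groups. Take $p$ as in Lemma~\ref{lem:median}, and let the vertices whose intervals contain $p$ form one group. Partition the vertices to the left of $p$ and those to the right of $p$ separately, by induction. Each of these two sets has at most $n/2$ vertices, and no integer lies in intervals from both, so the bound follows.

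Now consider one group, with common point $p$. List it as $u_1,u_2,\dots$ by non-decreasing left endpoint, and as $u'_1,u'_2,\dots$ by non-increasing right endpoint. Form the list $u_1,u_1',u_2,u_2',\dots$, keeping only the first occurrence of each vertex. Suppose that exactly $\ell$ intervals of the group contain an integer $t$. The corresponding vertices are $u_1,\dots,u_\ell$ if $t\le p$, and $u'_1,\dots,u'_\ell$ if $t\ge p$. In both cases they are among the first $2\ell$ terms of the merged list.

Cut the merged list into consecutive blocks of $b$ vertices, the last possibly smaller, and partition each block into at most $g(b)$ transitive sets. Take these as bundles, with $J(Z)=\bigcup_{v\in Z}I(v)$; this is an interval since all its parts contain $p$. The group contributes at most $g(b)\lceil 2\ell/b\rceil$ to the load at $t$. The values of $\ell$ for the different groups sum to at most $w$, and at most $1+\log n$ of them are non-zero. The result follows from Lemma~\ref{lem:bundle}.
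\end{proof}

\subsection{Colouring when many intervals share an endpoint}

The following lemma is what keeps the error in Theorem~\ref{thm:main} bounded. It finds a single bundling that saves three quarters of the cost of the endpoints at every integer simultaneously. Put $g_0=2^{60}$ and $b_0=16g_0=2^{64}$, so that $g(b_0)\le g_0$ by Lemma~\ref{lem:g}.

\begin{lemma}\label{lem:ends}
Consider an interval model of a tournament $T$ in which every interval has at least two elements. For each integer $t$, let $m(t)$ be the number of vertices $v$ with $\min I(v)<t<\max I(v)$, and let $e(t)$ be the number of vertices $v$ for which $t$ is an endpoint of $I(v)$. Then there is a bundling whose load at every $t$ is at most
\[
m(t)+e(t)/4+3b_0 .
\]
\end{lemma}

\begin{proof}
For each $t$, form a \emph{left list} of the vertices whose intervals have left endpoint $t$, and a \emph{right list} of those whose intervals have right endpoint $t$. Order each list by non-increasing length of interval. Then the interval of a vertex contains the intervals of all later vertices in the same list. Cut each list into consecutive \emph{blocks} of $b_0$ vertices, the last possibly smaller.

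Every vertex lies in one left block and one right block. So we may view the vertices of $T$ as the edges of a bipartite multigraph on the blocks, of maximum degree at most $b_0$. By K\"onig's theorem we can label the vertices of $T$ with $1,\dots,b_0$ so that no label is repeated in a block. A block that is not last in its list has $b_0$ vertices, and so contains every label exactly once. Let each such block \emph{reserve} $2g_0$ of its vertices: those labelled $1,\dots,2g_0$ if it is a left block, and those labelled $2g_0+1,\dots,4g_0$ if it is a right block. No vertex is reserved twice.

Call an unreserved vertex \emph{exceptional} if both of its blocks are first in their lists. \emph{Assign} every other unreserved vertex to one of its blocks that is not first in its list. We now define the bundles. Each bundle $Z$ is given a \emph{carrier} $x\in V(T)$, which need not belong to $Z$, and we set $J(Z)=I(x)$.
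\begin{itemize}
\item Each exceptional vertex forms a bundle by itself, and is its own carrier.
\item Let $F$ be a block that is followed by a block $F'$ in its list. Split the vertices reserved by $F$ into $g_0$ pairs. Each pair is a bundle, carried by whichever of its two members comes first in $F$.
\item With the same $F$ and $F'$, partition the vertices assigned to $F'$ into at most $g_0$ transitive sets. These are bundles. Give them distinct carriers from among the $g_0$ second members of the pairs reserved by $F$.
\end{itemize}
Every vertex lies in exactly one bundle. Every bundle is transitive, and the interval of its carrier contains the intervals of its members. So this is a bundling. Distinct bundles have distinct carriers, and every carrier is reserved or exceptional.

It remains to count the carriers whose intervals contain $t$. At most $m(t)$ of them do not have $t$ as an endpoint. The others belong to the two lists at $t$, whose lengths sum to $e(t)$. A list of length $\ell$ contains at most $b_0$ exceptional vertices. Every reserved vertex, whichever block reserved it, has label at most $4g_0$. So the list contains at most $4g_0\lceil \ell/b_0\rceil\le \ell/4+b_0/4$ reserved vertices. Adding up over the two lists gives the bound.
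\end{proof}

\section{Strong minors and dichromatic number}\label{sec:proof}

\subsection{Matched separations}

A \emph{separation} of a tournament $T$ is a partition $(A,X,B)$ of $V(T)$ into three possibly empty sets with $A\to B$. It is \emph{matched} if the vertices of $X$ have distinct out-neighbours in $A$ and also have distinct in-neighbours in $B$. That is, there are injections $x\mapsto a_x\in A$ and $x\mapsto b_x\in B$ on $X$ with $b_x\to x\to a_x$. We partially order the separations by
\[
(A,X,B)\preceq(A',X',B')\quad\text{if}\quad A\subseteq A'\text{ and }B\supseteq B'.
\]
The least element $(\varnothing,\varnothing,V(T))$ and the greatest element $(V(T),\varnothing,\varnothing)$ are both matched.

\begin{lemma}\label{lem:triangles}
If $(A,X,B)\preceq(A',X',B')$ are matched separations of $T$, then
\[
|X\cap X'|+\sm(B\cap A')\le\sm(T).
\]
In particular, $|X|\le\sm(T)$ for every matched separation $(A,X,B)$.
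\end{lemma}

\begin{proof}
Put $M=X\cap X'$ and $P=B\cap A'$. The sets $A$, $M$, $P$ and $B'$ are pairwise disjoint, and we have $A\to P\to B'$ and $A\to B'$. Choose distinct out-neighbours $a_x\in A$ and distinct in-neighbours $b_x\in B'$ for the vertices $x\in M$. Then the sets $\{x,a_x,b_x\}$ are disjoint directed triangles. Any two of them are mixed, since $a_x\to b_y$ and $a_y\to b_x$. Each of them is also mixed with every non-empty subset of $P$. So they can be added as branch sets to any strong complete minor in $T[P]$. For the last assertion, take the two separations to be equal.
\end{proof}

We next show that little can lie between consecutive matched separations.

\begin{lemma}\label{lem:piece}
For every $\eps>0$ there is $C_\eps>0$ such that the following holds. Let $\sigma=(A,X,B)$ and $\sigma'=(A',X',B')$ be matched separations of a tournament $T$, with $\sigma\prec\sigma'$ and with no matched separation strictly between them. Put $s=\sm(T)-|X\cap X'|$. Then
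\[
\chi(B\cap A')\le \eps s+C_\eps .
\]
\end{lemma}

\begin{proof}
Write $M=X\cap X'$ and $P=B\cap A'$. By Lemma~\ref{lem:triangles}, each of $\sm(P)$, $|X\setminus M|$ and $|X'\setminus M|$ is at most $s$. We may assume that $P\neq\varnothing$, so $s\ge1$. By Lemma~\ref{lem:width}, $T[P]$ has an interval model of width at most $w=\lceil c_2s\sqrt{\log(s+1)}\rceil$. Put $h=2s+w$. Our aim is to show that $|P|\le 4h^2$.

Call a separation $\tau=(A^*,X^*,B^*)$ \emph{intermediate} if $\sigma\preceq\tau\preceq\sigma'$. In this case $M\subseteq X^*$, since $M$ avoids both $A'\supseteq A^*$ and $B\supseteq B^*$. We refer to $|X^*\setminus M|$ as the \emph{excess} of $\tau$, and to $A^*$ and $B^*$ as its \emph{sides}.

\begin{claim}\label{cl:tighten}
Suppose that $\tau$ is intermediate, has excess at most $h$, and is not matched. Then there is an intermediate separation of smaller excess, in which one side has lost at most $h$ vertices and the other side has lost none.
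\end{claim}

\begin{proof}
Reversing all edges and exchanging left and right if necessary, we may assume that the vertices of $X^*$ do not have distinct out-neighbours in $A^*$. Those in $X^*\cap X$ do have distinct out-neighbours in $A\subseteq A^*$, because $\sigma$ is matched. So those in $X^*\setminus X$ do not have distinct out-neighbours in $A^*\setminus A$. By Hall's theorem there is $S\subseteq X^*\setminus X$ such that
\[
S'=N^+(S)\cap(A^*\setminus A)
\]
has fewer vertices than $S$. In particular $|S'|<h$. The set $S$ avoids $A$ and $X$, so it lies in $B$ and has no out-neighbour in $A$. It follows that $A^*\setminus S'\to S$. Therefore
\[
\bigl(A^*\setminus S',\ (X^*\setminus S)\cup S',\ B^*\cup S\bigr)
\]
is a separation. It is intermediate because $S'\cap A=\varnothing$ and $S\subseteq B$, and its excess is smaller by $|S|-|S'|\geq 1$.
\end{proof}

Suppose that $|P|>4h^2$. Apply Lemma~\ref{lem:median} to the model of $T[P]$, and split $P$ into the sets $P^-$, $Y$ and $P^+$ of vertices whose intervals lie to the left of $p$, contain $p$, and lie to the right of $p$, respectively. Then $P^-\to P^+$ and $|Y|\le w$, and each of $P^-$ and $P^+$ has at least $|P|/2-w>h^2$ vertices. The sets $A$, $X\cup X'$, $P$ and $B'$ partition $V(T)$, with $A\to P\cup B'$ and $P\to B'$. Hence
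\[
\bigl(A\cup P^-,\ X\cup X'\cup Y,\ P^+\cup B'\bigr)
\]
is an intermediate separation of excess at most $h$.

Starting from this separation, apply Claim~\ref{cl:tighten} until a matched separation is reached. There are at most $h$ steps, so each side loses at most $h^2$ vertices in total. The final separation thus has a vertex of $P$ on each side. As $A\cap P=B'\cap P=\varnothing$, it differs from both $\sigma$ and $\sigma'$, contrary to our assumption.

So $|P|\le4h^2$. Apply Lemma~\ref{lem:few} with $b=\lceil\sqrt s\,\rceil+1$. Using Lemma~\ref{lem:g} and the trivial bound $g(b)\le b$, we obtain
\[
\chi(P)\le \frac{8w}{\log b}+b\bigl(1+\log(4h^2)\bigr).
\]
The right-hand side depends only on $s$, and is $O(s/\sqrt{\log s})$ as $s\to\infty$. It is therefore at most $\eps s+C_\eps$ for a suitable $C_\eps$ and all $s\geq 1$.
\end{proof}

\subsection{Proofs of the theorems}

Let $T$ be a non-empty tournament and put $r=\sm(T)$. Take a maximal chain
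\[
\sigma_0\prec\sigma_1\prec\dots\prec\sigma_N,\qquad \sigma_i=(A_i,X_i,B_i),
\]
of matched separations of $T$. By maximality, $B_0=A_N=V(T)$, and no matched separation lies strictly between two consecutive terms. For $i\in[N]$, put
\[
M_i=X_{i-1}\cap X_i,\qquad P_i=B_{i-1}\cap A_i,\qquad s_i=r-|M_i|.
\]
Lemmas~\ref{lem:triangles} and~\ref{lem:piece} give, for every $\eps>0$,
\begin{equation}\label{eq:local}
|X_{i-1}\triangle X_i|\le 2s_i\qquad\text{and}\qquad\chi(P_i)\le\eps s_i+C_\eps .
\end{equation}

For a vertex $v$, let $\alpha(v)$ be the least $i$ with $v\notin B_i$, and let $\beta(v)$ be the least $i$ with $v\in A_i$. Then $1\le\alpha(v)\le\beta(v)\le N$, and $v\in X_i$ exactly when $\alpha(v)\le i<\beta(v)$. Set $I(v)=\{\alpha(v),\dots,\beta(v)\}$. If $I(u)<I(v)$ and $i=\beta(u)$, then $u\in A_i$ and $v\in B_i$, so $u\to v$. This is therefore an interval model of $T$.

The vertices with $I(v)=\{i\}$ are those of $P_i$. Let $W$ be the set of vertices whose intervals have at least two elements. Among the vertices of $W$, those with $\alpha(v)<i<\beta(v)$ form $M_i$, and those with $i$ as an endpoint form $X_{i-1}\triangle X_i$.

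\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:ends} to the model of $T[W]$. By~\eqref{eq:local}, we get a bundling whose load at each $i\in[N]$ is at most $|M_i|+s_i/2+3b_0$, and whose load elsewhere is at most $3b_0$. Next, use~\eqref{eq:local} with $\eps=1/2$ to partition each $P_i$ into at most $s_i/2+C_{1/2}$ transitive sets, and add these as bundles with interval $\{i\}$. The result is a bundling of the model of $T$, whose load at $i\in[N]$ is at most
\[
|M_i|+\frac{s_i}{2}+3b_0+\frac{s_i}{2}+C_{1/2}=r+3b_0+C_{1/2}.
\]
By Lemma~\ref{lem:bundle}, the theorem holds with $C=3b_0+C_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Since $P_i\to P_j$ for $i<j$, it follows from~\eqref{eq:local} that
\[
\chi(V(T)\setminus W)=\max_i\chi(P_i)\le \eps r/2+C_{\eps/2}.
\]
A vertex of $W$ whose interval contains $i$ lies in $X_{i-1}\cup X_i$, so the model of $T[W]$ has width at most $2r$. By Lemma~\ref{lem:g} we may choose $b$, depending only on $\eps$, with $4g(b)/b\le\eps/2$. Lemma~\ref{lem:few} then gives
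\[
\chi(W)\le \eps r/2+g(b)(1+\log n).
\]
As $\log n\ge1$, the first assertion follows with $K=C_{\eps/2}+2g(b)$.

For the second assertion, take $\eps=1/2$ and $c=1/(2K)$. The case $n=1$ is trivial. If $\chi(T)\ge k$ and $2\le n\le2^{ck}$, then $k\le \sm(T)/2+k/2$, and so $\sm(T)\ge k$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

What remains of the problem from~\cite{AGSW} is the value of a single integer. By Corollary~\ref{cor:exact}, the suggestion that $f(r)=r+1$ for all $r\ge2$ amounts to a positive answer to the following.

\begin{question}
Is $c_0=1$?
\end{question}

Proposition~\ref{prop:delta} shows why an asymptotic argument is unlikely to settle this. One tournament with $\chi(T)\ge\sm(T)+2$ would give $f(r)\ge r+2$ for all large $r$. So proving the equality $f(r)=r+1$ for large $r$ means proving it for every $r\ge2$. Our savings come from the gap between the factor $\log s$ in Lemma~\ref{lem:g} and the factor $\sqrt{\log s}$ in Theorem~\ref{thm:KT}, and this gap is of no use when $s$ is small.

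Theorem~\ref{thm:order} and Section~\ref{sec:const} together show that the smallest tournament with $\chi(T)\ge r>\sm(T)$ has $2^{\Theta(r)}$ vertices. It would be interesting to know the exponent.

\begin{problem}
Does every tournament with $\chi(T)\ge r$ and no strong $\ora{K}_r$ minor have at least $2^{(1-o(1))r}$ vertices?
\end{problem}

\end{document}
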